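\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bd}{\overline{d}}
\newcommand{\bg}{\overline{g}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Conformal boundary rigidity without conjugate points]{Conformal boundary rigidity for asymptotically hyperbolic manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two conformal asymptotically hyperbolic metrics without conjugate points are equal as soon as they have the same renormalized marked boundary distance. This holds in every dimension, with no assumption on the trapped set, and with H\"older stability. If the first metric is simple, is of Anosov type, or has no focal points, then the second can be any asymptotically hyperbolic metric in its conformal class. An example shows that it is not enough to assume that only one of the metrics has no conjugate points.
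\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Throughout, $\overline M$ is a compact connected smooth manifold of dimension $n+1\geq2$, with interior $M$ and nonempty boundary $\partial M$. A metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) when, for a boundary defining function $\rho$, the tensor $\bg=\rho^2g$ is a smooth metric on $\overline M$ with $|d\rho|_{\bg}=1$ along $\partial M$. The metrics $h=\bg|_{T\partial M}$ obtained as $\rho$ varies are the \emph{conformal representatives} of $g$. We write $M_\eps=\{\rho\geq\eps\}$.

Let $\hM=\tM\sqcup\partial\tM$ be the universal cover of $\overline M$. A geodesic $\gamma$ of $\tM$ with both ends on $\partial\tM$ has a \emph{renormalized length}
\begin{equation}\label{eq:L}
L_g(\gamma)=\lim_{\eps\to0^+}\big(\ell_g(\gamma\cap\{\rho\geq\eps\})+2\log\eps\big),
\end{equation}
which depends on $\rho$ only through $h$. The \emph{renormalized marked boundary distance} is
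\[
b_g(p,q)=\min\{L_g(\gamma):\gamma\text{ is a geodesic from }p\text{ to }q\},\qquad p\neq q\in\partial\tM.
\]
The minimum exists for every AH metric (Lemma~\ref{lem:lines}).

\begin{defin}
An AH metric without conjugate points is of \emph{Anosov type} if:
\begin{itemize}
\item its trapped set $K\subset SM$, the union of the relatively compact orbits of the geodesic flow, is hyperbolic or empty;
\item it has no conjugate points at infinity, meaning that no nonzero Jacobi field tends to $0$ at both ends of a geodesic.
\end{itemize}
\end{defin}

The \emph{simple} metrics of \cite[\S5]{GGSU19} are those of Anosov type with $K=\emptyset$. Recall also that nonpositive curvature excludes focal points, and that a metric without focal points has no conjugate points.

Humbert and Mu\~noz-Thon \cite{HMT26} proved that two conformal AH metrics with the same renormalized marked boundary distance are equal if both are simple, or if both are negatively curved. Each of the two cases of our main result contains both of their theorems.

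\begin{thm}\label{thm:main}
Let $g$ be an AH metric without conjugate points, and let $c\in C^\infty(\overline M)$ be a positive function such that $c^2g$ is AH. Suppose that $b_{c^2g}=b_g$ for some conformal representatives of the two metrics. Then $c\equiv1$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c^2g$ has no conjugate points;
\item $g$ is of Anosov type or has no focal points.
\end{enumerate}
\end{thm}

In case (a) the trapped sets are not assumed to be hyperbolic or to have measure zero, and conjugate points at infinity are allowed. In case (b) nothing is assumed about the geodesics of $c^2g$. Case (a) follows from either of the next two estimates.

\begin{thm}\label{thm:quant}
Let $g$ be an AH metric without conjugate points, and let $c^2g$ be AH.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $b_{c^2g}\geq b_g$ for a common representative, then the following limit exists in $[0,+\infty]$ and
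\[
\lim_{\eps\to0^+}\big(\Vol_{c^2g}(M_\eps)-\Vol_g(M_\eps)\big)\geq n\int_M(c-1)^2\,d\Vol_g .
\]
\item For $k\in\mathbb N$ and $0<\theta<1/2$ there is $N=N(n,k,\theta)$ with the following property. If $c^2g$ has no conjugate points and $\|\log c\|_{C^N(\overline M)}\leq A$, then, for any representatives,
\[
\|c-1\|_{C^k(\overline M)}\leq C\sup|b_{c^2g}-b_g|^\theta,\qquad C=C(g,k,\theta,A).
\]
\end{enumerate}
\end{thm}

Case (b) is reduced to case (a) by a statement in which the metrics need not be conformal. We denote by $d_g$ the distance of $\tM$, and by $\angle_z(x,y)$ the angle at $z$ between the geodesics going to $x$ and to $y$.

\begin{thm}\label{thm:detect}
Let $g$ be an AH metric without conjugate points such that:
\begin{enumerate}
\item[\textup{(U)}] any two distinct points of $\partial\tM$ are joined by only one geodesic;
\item[\textup{(V)}] for all $\eps,C,\theta>0$ there is $T>C$ such that $\angle_z(x,y)\leq\theta$ whenever $x,y,z\in\tM\cap\{\rho\geq\eps\}$ satisfy
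\[
d_g(z,x)\geq T,\qquad d_g(z,x)+d_g(x,y)\leq d_g(z,y)+C.
\]
\end{enumerate}
Let $g'$ be any AH metric on $M$ with $b_{g'}=b_g$ for some representatives. Then $g'$ has no conjugate points. If moreover $g'$ is conformal to $g$, then $g'=g$.
\end{thm}

Condition (V) is a weak form of the visibility axiom of \cite{EO73} which allows flats. We check in \S\ref{sec:UV} that (U) and (V) hold in case (b). Finally, one might expect Theorem~\ref{thm:main} to hold with neither (a) nor (b). This is false.

\begin{thm}\label{thm:example}
On the ball of any dimension $n+1\geq2$ there are a non-trapping AH metric $g$ without conjugate points and an infinite-dimensional family of smooth positive functions $c\not\equiv1$, equal to $1$ near the boundary, such that $b_{c^2g}=b_g$.
\end{thm}

Condition (V) is vacuous for a non-trapping metric, so (U) cannot be removed from Theorem~\ref{thm:detect}. We do not know whether (V) can be removed.

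\subsection{Related results}
For compact simple manifolds, rigidity and stability in a conformal class go back to Mukhometov \cite{Muk81}; a recent Finsler version is \cite{LZ26}. Croke \cite{Cro91} found the proof by Santal\'o's formula. It was extended to the marked boundary distance of surfaces in \cite[Lemma~2.5]{GM18}, for two metrics without conjugate points whose trapped sets have measure zero. The corresponding argument on closed manifolds is due to Katok \cite{Kat88}, and inequalities between lengths and volumes are studied in \cite{CD04}. Rigidity against arbitrary competitors, in the presence of trapping, was obtained for particular compact models in \cite{Cro14,CH16}.

The AH problem was introduced by Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU19}. Among other results, they proved that the X-ray transform on functions is injective when there are no conjugate points and $K$ is hyperbolic or empty; this is the linearization of the problem considered here. Lefeuvre \cite{Lef20} proved marked rigidity for pairs of negatively curved AH surfaces, not necessarily conformal, and suggested that the curvature assumption on one of them could be relaxed. The closest work to ours is \cite{HMT26}. Non-trapping AH metrics which have no conjugate points but are not simple were first constructed in \cite{EG21}. We do not address rigidity between different conformal classes, which is open in dimension at least three even for compact simple manifolds; see the account in \cite{Yi26}.

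\subsection{Strategy of the proof}
Like \cite{Cro91,HMT26}, we integrate $c-1$ along geodesics, and like \cite{GGSU19,HMT26} we use short geodesics near the boundary. However, we do not begin by proving that the volumes agree, since the lens data do not obviously see the volume of $K$. Instead, the marked distance determines the distance of $\tM$ over compact subsets of $M$ up to a bounded error. An averaging argument in the spirit of \cite{Kat88} then shows that $K$ contributes to the integral of $c-1$ with the right sign. Exchanging the two metrics gives rigidity. This is done in \S\ref{sec:quant}.

In \S\ref{sec:detect}, the classical first variation argument shows that the $g'$-geodesics issuing from the boundary are minimizing. The main difficulty is to exclude an open set of trapped $g'$-geodesics. We use cross-ratios to transfer a divergence property from $g$ to $g'$, and then a degree argument to show that the escaping directions are dense in each unit sphere. In \S\ref{sec:example} we construct the example by Herglotz--Wiechert inversion.

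\section{Preliminaries}

We fix an AH metric $g$ and a defining function $\rho$, and let $\bd$ be the distance of $\bg=\rho^2g$ on $\hM$. In this section $G$ is an arbitrary AH metric. Geodesics have unit speed, and a \emph{line} is a complete geodesic of $\tM$ which is minimizing between any two of its points. All complete geodesics of $\tM$ are lines if and only if $G$ has no conjugate points.

Note that $c^2g$ is AH exactly when $c=1$ on $\partial M$. For $G=c^2g$, the constants in Lemmas~\ref{lem:collar} and~\ref{lem:short} depend only on $g$, $\rho$ and a bound for $\|\log c\|_{C^1}$.

\subsection{Geodesics near the boundary}

\begin{lemma}\label{lem:collar}
For $\eps_0>0$ small, $1/\rho$ is strictly convex on $\{\rho\leq\eps_0\}$. If a geodesic satisfies $\rho(\gamma(0))=H\leq\eps_0$ and $(\rho\circ\gamma)'(0)\leq0$, then $\rho\circ\gamma$ decreases for $t\geq0$, and
\begin{equation}\label{eq:decay}
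\tfrac12He^{-t}\leq\rho(\gamma(t))\leq4He^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=1/\rho$ and $\overline G=\rho^2G$. The conformal change formulas give
\[
\nabla_G^2u=u|d\rho|^2_{\overline G}\,G-\rho^{-2}\nabla^2_{\overline G}\rho,\qquad |du|_G=u|d\rho|_{\overline G}.
\]
As $|d\rho|_{\overline G}=1+O(\rho)$, there is $C_0>0$ with $\ddot u\geq u-C_0$ and $|\dot u|\leq u+C_0$ along geodesics. Take $\eps_0\leq1/(2C_0)$. Then $u$ increases along $\gamma$, and we have $u-C_0\geq(u(0)-C_0)\cosh t$ and $u+C_0\leq(u(0)+C_0)e^t$. This gives \eqref{eq:decay}.
\end{proof}

We call such a half-geodesic \emph{outgoing}. Its $\bg$-length is at most $CH$, and we shrink $\eps_0$ so that this is less than $1/2$ and so that $\{\rho\leq\eps_0\}$ is a collar. When two metrics are present we use the same $\eps_0$ for both.

For $\eps\leq\eps_0$, a geodesic which leaves $M_\eps$ never returns. Let $\core=\tM\cap\{\rho\geq\eps_0\}$ be the \emph{core}. A complete geodesic either consists of two outgoing halves, or meets $\core$ in an interval whose complement consists of at most two outgoing halves. The deck group acts cocompactly on $\hM$ and on $\core$. Hence, for pairs of points of $\core$, a bound on $\bd$ is equivalent to a bound on $d_G$.

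We also use the following facts from \cite[\S2.1]{GGSU19}. A representative $h$ determines collar coordinates in which $G=s^{-2}(ds^2+h_s)$ and $h_0=h$. The geodesic vector field divided by $\rho$ extends smoothly to an enlargement of the unit sphere bundle over $\overline M$, and it is transverse to the boundary. The geodesics issuing from $p\in\partial\tM$ correspond bijectively to the \emph{covectors} $\eta\in T_p^*\partial\tM$. Near $p$ they are graphs
\begin{equation}\label{eq:graph}
y(s)=p+\tfrac12s^2h^{-1}\eta+O(s^3),
\end{equation}
smooth in $(s,p,\eta)$ up to $s=0$. The unit vectors tangent to geodesics issuing from the boundary form an open set, on which $(p,\eta)$ is a smooth function.

\subsection{Renormalized distances}
Call a piecewise smooth regular curve of $\hM$ \emph{admissible} if it meets $\partial\tM$ only at its ends, and does so orthogonally for $\rho^2G$. Geodesics with ends in $\hM$ are admissible by \eqref{eq:graph}. Formula \eqref{eq:L}, with one term $\log\eps$ for each end on $\partial\tM$, defines a finite number $L_G$ for every admissible curve. Replacing $\rho$ by $e^\omega\rho$ adds to it the values of $\omega$ at these ends.

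Let $\gamma$ be a geodesic with both ends on $\partial\tM$, and let $H=\min(\eps_0,\max_\gamma\rho)$. By \eqref{eq:decay}, its renormalized length with respect to $\rho$ satisfies
\begin{equation}\label{eq:Lcore}
|L_G(\gamma)-\ell_G(\gamma\cap\core)-2\log H|\leq2\log4 .
\end{equation}

\begin{lemma}\label{lem:lines}
Let $x\neq y$ be points of $\hM$. Any sequence of minimizing geodesics with ends $x_k\to x$ and $y_k\to y$ subconverges to a minimizing geodesic from $x$ to $y$; in particular such a geodesic exists. A geodesic from $x$ to $y$ is minimizing if and only if it minimizes $L_G$ among admissible curves from $x$ to $y$. No line has both ends at the same boundary point.
\end{lemma}

\begin{proof}
The $\bg$-lengths of the given geodesics are bounded below. So they all meet $\{\rho\geq\eps\}$ for some fixed $\eps\in(0,\eps_0]$. They do so in segments whose ends are within $\bd$-distance $1/2$ of $x_k$ and $y_k$, and hence stay in a compact subset of $\tM$. These segments are minimizing, so they have bounded length and subconverge together with their tangent vectors. The remaining pieces are outgoing, and \eqref{eq:decay} makes their convergence uniform for $\bd$. Thus the limit joins $x$ to $y$.

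If two admissible curves end at the same boundary point, their points of height $\rho=\eps$ near that end are at $\bd$-distance $O(\eps^2)$, hence at $d_G$-distance $O(\eps)$. This proves the last assertion, and it shows that a minimizing geodesic minimizes $L_G$. A geodesic which is not minimizing can be shortened on a compact piece.
\end{proof}

For $p\in\partial\tM$ and $x\in\tM$, let $B_p(x)$ be the minimum of $L_G$ over admissible curves from $p$ to $x$. This is a Busemann function. It is $1$-Lipschitz, and it increases at unit rate along every line issuing from $p$. By concatenation,
\begin{equation}\label{eq:BB}
B_p+B_q\geq b_G(p,q),\quad\text{with equality on every line from $p$ to $q$.}
\end{equation}

\begin{lemma}\label{lem:short}
Let $G=c^2g$, and let $\gamma$ be a line from $p$ to $q$ with $r=\bd(p,q)$ small enough. Then $\gamma$ stays within $\bd$-distance $Cr$ of $p$, and for $j\geq1$,
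\[
C_j^{-1}r^j\leq\int_\gamma\rho^j\,ds_g\leq C_jr^j.
\]
\end{lemma}

\begin{proof}
Go from $p$ along the normal to height $r$, cross at that height, and come down to $q$. This admissible curve gives $L_G(\gamma)\leq2\log r+C$. By \eqref{eq:Lcore}, $H\leq Cr<\eps_0$. So $\gamma$ consists of two outgoing halves starting at height $H$, and $r\leq\ell_{\bg}(\gamma)\leq CH$. Now apply \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $G,G'$ be AH metrics. If $b_{G'}-b_G$ is bounded below, then $d_{G'}-d_G$ is bounded below on $\core\times\core$.
\end{lemma}

\begin{proof}
Given $x,y\in\core$, choose $p,q\in\partial\tM$ within a uniformly bounded $\bd$-distance of $x,y$. If $\bd(p,q)<1$, both $d_G(x,y)$ and $d_{G'}(x,y)$ are bounded. Otherwise a line from $p$ to $q$ meets $\core$, in a segment whose ends are within $\bd$-distance $1/2$ of $p$ and $q$. Then \eqref{eq:Lcore} gives $b_G(p,q)=d_G(x,y)+O(1)$, and likewise for $G'$.
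\end{proof}

\begin{lemma}\label{lem:var}
Suppose that a line from $p$ to $q$ has covector $\eta$ at $p$. In coordinates on $\partial\tM$, for small $w$ with $p+w\neq q$,
\[
b_G(p+w,q)\leq b_G(p,q)-\eta\cdot w+C|w|^2,
\]
locally uniformly in $(p,\eta)$. Here $b_G$ and $\eta$ are defined by the same representative.
\end{lemma}

\begin{proof}
On an initial piece $0\leq s\leq s_1$, replace the graph \eqref{eq:graph} by $y(s)+\chi(s)w$, where $\chi=1$ near $0$ and $\chi=0$ near $s_1$. The new curve is admissible. The change of $L_G$ is that of $\int_0^{s_1}\mathcal L\,ds$, where
\[
\mathcal L=s^{-1}\big((1+h_s(\dot y,\dot y))^{1/2}-1\big).
\]
The integrand is smooth in $(s,w,p,\eta)$ because $\dot y=O(s)$. By the Euler--Lagrange equation, the derivative of the integral at $w=0$ is $-\lim_{s\to0}\partial_{\dot y}\mathcal L=-\eta$.
\end{proof}

Together with the compactness in Lemma~\ref{lem:lines}, this shows that $b_G(\cdot,q)$ is continuous. So it makes no difference to omit, as in \cite{HMT26}, the pairs $p,q$ with the same projection to $\partial M$.

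\subsection{Santal\'o's formula with trapping}
Let $\varphi_t$ be the geodesic flow on $SM$, let $\mu$ be the Liouville measure, and let $\eps\leq\eps_0$. The set $E$ of vectors whose forward orbit stays over $M_\eps$ has finite measure. The sets $\varphi_t(E)$ decrease to $K$ as $t\to+\infty$ and all have the same measure, so $\mu(E\setminus K)=0$. Consequently,
\begin{equation}\label{eq:null}
\text{the vectors trapped in exactly one time direction form a null set.}
\end{equation}
For a continuous function $F$ on $M$, Santal\'o's formula therefore reads
\begin{equation}\label{eq:santalo}
\Vol(\mathbb S^n)\int_{M_\eps}F\,d\Vol_G=\int_KF\,d\mu+\int\Big(\int_{\gamma\cap M_\eps}F\,ds_G\Big)d\nu_\eps(\gamma).
\end{equation}
Here $\nu_\eps$ is the flux measure on the geodesics which enter and leave $M_\eps$. Its mass is a dimensional constant times the area of $\partial M_\eps$, and so is $O(\eps^{-n})$.

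\section{Proof of Theorem \ref{thm:quant}}\label{sec:quant}

We write $g'=c^2g$, $b=b_g$ and $b'=b_{g'}$, both distances being computed with $\rho$.

\subsection{Estimating the conformal factor near the boundary}
The two metrics have the same admissible curves, and along each of them $L_{g'}-L_g=\int(c-1)\,ds_g$. Let $\gamma$ be a $g$-line and $\gamma'$ a $g'$-line from $p$ to $q$. Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:sandwich}
\int_{\gamma'}(c-1)\,ds_g\leq b'(p,q)-b(p,q)\leq\int_\gamma(c-1)\,ds_g .
\end{equation}
Since $c-1=O(\rho)$, Lemma~\ref{lem:short} shows that $b'(p,q)-b(p,q)\to0$ as $q\to p$.

For other representatives, the difference of the two distances has the form $b'-b+\omega(p)+\omega(q)$. If this is bounded by $\delta$ in absolute value, then $|\omega|\leq\delta/2$ and so $|b'-b|\leq2\delta$. It is therefore enough to work with $b$ and $b'$.

In collar coordinates $(\rho,y)$, we use the Taylor expansion
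\begin{equation}\label{eq:taylor}
c-1=\sum_{j=1}^ma_j(y)\rho^j+O(\rho^{m+1}).
\end{equation}

\begin{lemma}\label{lem:boundary}
For $\sigma\in(0,1)$ there is $N$ with the following property. Suppose that $\|\log c\|_{C^N}\leq A$ and $|b'-b|\leq\delta$, where $0<\delta\leq\delta_0$. Then there is $r\in[\delta^{2\sigma},\delta^\sigma]$ such that
\[
|c-1|\leq C\delta\rho/r\quad\text{on }\{\rho\leq r\}.
\]
The constants $\delta_0$ and $C$ depend only on $g,\rho,\sigma,A$.
\end{lemma}

\begin{proof}
Choose integers $m\geq1/\sigma$ and $N\geq m+2/\sigma$, and put $\alpha_j=\max|a_j|$. For $r\leq\delta^\sigma$ we have $r^{m+1}\leq\delta$. So it suffices to find $r$ in the given interval with $\max_j\alpha_jr^j\leq C\delta$.

Let $\Lambda$ be a large constant, fixed below. If $i\neq j$ and $\alpha_i\alpha_j\neq0$, the values of $\log r$ for which $\alpha_ir^i/(\alpha_jr^j)\in[\Lambda^{-1},\Lambda]$ form an interval of length at most $2\log\Lambda$. For $\delta_0$ small we can choose $r\in[\delta^{2\sigma},\delta^\sigma]$ with $\log r$ outside all these intervals. There is then an index $j$ with
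\[
\alpha_ir^i\leq\Lambda^{-1}\alpha_jr^j\quad\text{for all }i\neq j.
\]
If $\alpha_j\leq\delta$ we are done. Otherwise, interpolation between $C^0$ and $C^{N-m}$ gives
\[
\|a_j\|_{C^1}\leq C\alpha_j^{1-1/(N-m)}\leq C\delta^{-\sigma/2}\alpha_j .
\]
Take $p,q\in\partial\tM$ with $a_j(p)=\pm\alpha_j$ and $\bd(p,q)=r$. Since $r\delta^{-\sigma/2}\leq\delta^{\sigma/2}$ is small, Lemma~\ref{lem:short} shows that $\pm a_j\geq\alpha_j/2$ along both $\gamma$ and $\gamma'$. On each of these lines it also gives
\[
\pm\int(c-1)\,ds_g\geq(C^{-1}-C\Lambda^{-1})\alpha_jr^j-Cr^{m+1},
\]
with $C$ independent of $\Lambda$. By \eqref{eq:sandwich}, the left-hand side is at most $\delta$ for one of the two lines. Taking $\Lambda=2C^2$ gives the required bound.
\end{proof}

\subsection{Integrating the conformal factor}

\begin{prop}\label{prop:integral}
Suppose that $g$ has no conjugate points and that $b'\geq b-\delta$ with $\delta\geq0$. Let $\eps\leq\eps_0$, and suppose that $|c-1|\leq\kappa\rho/\eps$ on $\{\rho\leq\eps\}$. Then
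\[
\int_{M_\eps}(c-1)\,d\Vol_g\geq-C(\delta+\kappa)\eps^{-n}.
\]
\end{prop}

\begin{proof}
We estimate the two terms of \eqref{eq:santalo} with $F=c-1$. A geodesic $\gamma$ which enters and leaves $M_\eps$ lifts to a line, so $\int_\gamma(c-1)\,ds_g\geq-\delta$ by \eqref{eq:sandwich}. By \eqref{eq:decay}, each of its two ends outside $M_\eps$ contributes at most $4\kappa$. The second term is thus at least $-C(\delta+8\kappa)\eps^{-n}$.

Now let $v\in K$. Its geodesic lifts to a line $\gamma$ contained in $\core$. Viewing $c$ as a function on $SM$, Lemma~\ref{lem:coarse} gives
\[
\int_0^Tc(\varphi_tv)\,dt\geq d_{g'}(\gamma(0),\gamma(T))\geq T-C_1,
\]
with $C_1$ independent of $v$ and $T$. We integrate over $K$ and use the invariance of $\mu$:
\[
\int_K(c-1)\,d\mu\geq-C_1\mu(K)/T .
\]
Letting $T\to\infty$ shows that the first term is nonnegative.
\end{proof}

The constant $C$ comes only from the area of $\partial M_\eps$. It therefore stays bounded if $g$ is replaced by $c^2g$ with $|\log c|\leq A$.

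\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
(i) Suppose first that one of $a_1,\dots,a_n$ is not identically zero, and let $a_m$ be the first such coefficient. If $a_m(p)<0$, then $c<1$ at the interior points near $p$. By Lemma~\ref{lem:short} and \eqref{eq:sandwich}, this contradicts $b'\geq b$. Hence $a_m\geq0$, and the difference of the volumes is
\[
\int_\eps^{\eps_0}\rho^{m-n-1}\Big((n+1)\int_{\partial M}a_m\,d\Vol_h+O(\rho)\Big)d\rho+O(1),
\]
which tends to $+\infty$.

Otherwise $c-1=O(\rho^{n+1})$ is integrable. Proposition~\ref{prop:integral}, with $\delta=0$ and $\kappa=C\eps^{n+1}$, gives $\int_M(c-1)\,d\Vol_g\geq0$. The limit equals $\int_M(c^{n+1}-1)\,d\Vol_g$, and we conclude from
\[
c^{n+1}-1-(n+1)(c-1)=(c-1)^2\sum_{i=0}^{n-1}(n-i)c^i\geq n(c-1)^2 .
\]

(ii) It suffices to show that $|b'-b|\leq\delta$ implies $\|c-1\|_{C^k}\leq C\delta^\theta$ for small $\delta>0$. Fix $\sigma>0$ with $1/2-n\sigma>\theta$, and take $r$ from Lemma~\ref{lem:boundary}. Apply Proposition~\ref{prop:integral} with $\eps=r$ and $\kappa=C\delta$, first to the pair $(g,c)$ and then to the pair $(g',1/c)$. Since $d\Vol_{g'}=c^{n+1}d\Vol_g$, the sum of the two inequalities gives
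\[
\int_{M_r}(c-1)^2\,d\Vol_g\leq\int_{M_r}(c-1)(c^n-1)\,d\Vol_g\leq C\delta r^{-n}\leq C\delta^{1-2n\sigma}.
\]
Outside $M_r$ we have $|c-1|\leq C\delta$. Thus $\|c-1\|_{L^2(\overline M,\bg)}\leq C\delta^{1/2-n\sigma}$. Sobolev embedding and interpolation with the $C^N$ bound give
\[
\|c-1\|_{C^k}\leq C\|c-1\|_{L^2(\overline M,\bg)}^{1-(k+n+1)/N},
\]
which is at most $C\delta^\theta$ when $N$ is large.
\end{proof}

Part (ii) with equal distances proves Theorem~\ref{thm:main}(a).

\section{Proof of Theorem \ref{thm:detect}}\label{sec:detect}

Let $g$ and $g'$ be as in Theorem~\ref{thm:detect}, and write $b=b_g=b_{g'}$ and $d=d_g$. Primes refer to $g'$. The covectors and Busemann functions of each metric are defined with its own representative. By Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:dd}
|d-d'|\leq C\quad\text{on }\core\times\core .
\end{equation}

\subsection{Geodesics issuing from the boundary}

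\begin{lemma}\label{lem:issuing}
Every $g'$-geodesic issuing from $\partial\tM$ is a line.
\end{lemma}

\begin{proof}
Suppose that the $g$-geodesic with data $(p,\eta)$ ends at $q\in\partial\tM$. By (U) and Lemma~\ref{lem:lines}, the $g$-line from $p+w$ to $q$ has a covector $\eta_w$ which tends to $\eta$ as $w\to0$. Let $\eta'$ be the covector of a $g'$-line from $p$ to $q$. Lemma~\ref{lem:var}, applied to $g'$ at $p$ and to $g$ at $p+w$, gives
\begin{equation}\label{eq:covector}
-\eta_w\cdot w-C|w|^2\leq b(p+w,q)-b(p,q)\leq-\eta'\cdot w+C|w|^2 .
\end{equation}
Hence $\eta'=\eta$, and the $g'$-geodesic with data $(p,\eta)$ is a line. By \eqref{eq:null} for $g$, such pairs $(p,\eta)$ are dense in $T^*\partial\tM$. Since a limit of lines is a line, the lemma follows.
\end{proof}

Let $\gamma_1,\gamma_2$ be $g'$-geodesics issuing from $p$, with $\gamma_1(0)=\gamma_2(0)$. The function $B'_p$ increases at unit rate along both. So $d'(\gamma_1(-1),\gamma_2(1))\geq2$, which forces $\gamma_1=\gamma_2$. With Lemma~\ref{lem:lines}, this shows that for $x\in\tM$ and $p\in\partial\tM$ there is exactly one $g'$-unit vector $v'(x,p)$ at $x$ whose geodesic ends at $p$.

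Let $\mathcal O'$ be the open set of $g'$-unit vectors whose geodesic ends on $\partial\tM$. The map $v'\colon\tM\times\partial\tM\to\mathcal O'$ is the inverse of a continuous bijection between manifolds of the same dimension. By invariance of domain it is a homeomorphism.

The same statements hold for $g$, and define $v(x,p)$. If $\gamma$ is the $g$-geodesic of $v(x,p)$, then $B_p$ touches $B_p(x)-1+d(\cdot,\gamma(1))$ from below and $B_p(x)+1-d(\cdot,\gamma(-1))$ from above at $x$. Hence $B_p$ is $C^1$, with
\begin{equation}\label{eq:grad}
\nabla B_p(x)=-v(x,p).
\end{equation}

\subsection{Transferring divergence to the second metric}

\begin{lemma}\label{lem:angle}
Let $Q\subset\partial\tM$ be compact and let $\theta>0$. If $x\in\core$ and $\bd(x,Q)$ is large enough, then the $g'$-angle between $v'(x,p_1)$ and $v'(x,p_2)$ is at most $\theta$ for all $p_1,p_2\in Q$.
\end{lemma}

\begin{proof}
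Let $\gamma_i$ be the $g'$-line issuing from $p_i$ with $\gamma_i(0)=x$. By \eqref{eq:null} for $g'$ and Fubini's theorem, both lines end on $\partial\tM$ for a dense set of triples $(x,p_1,p_2)$. By continuity, and after enlarging $Q$, we may assume that $\gamma_i$ ends at a point $q_i\in\partial\tM$.

Let $z_i'$ and $y_i'$ be the points where $\gamma_i$ enters and leaves $\core$. Then $\bd(y_i',q_i)\leq1/2$, and $z_i'$ lies in the compact set $Z=\{z\in\core:\bd(z,Q)\leq1\}$. Moreover
\begin{equation}\label{eq:between}
d'(z_i',x)+d'(x,y_i')=d'(z_i',y_i').
\end{equation}
In particular $\bd(q_i,Q)\geq1$ when $x$ is far from $Q$.

Suppose that the angle exceeds $\theta$. By cocompactness, $d'(\gamma_1(-1),\gamma_2(1))\leq2-\kappa$ for some $\kappa>0$ depending only on $g'$ and $\theta$. Cutting this corner, and using \eqref{eq:BB}, we obtain
\begin{gather*}
b(p_1,q_2)\leq B'_{p_1}(x)+B'_{q_2}(x)-\kappa,\qquad b(p_2,q_1)\leq B'_{p_2}(x)+B'_{q_1}(x),\\
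b(p_i,q_i)=B'_{p_i}(x)+B'_{q_i}(x).
\end{gather*}
Therefore
\begin{equation}\label{eq:cross}
\kappa\leq\big(b(p_1,q_1)-b(p_1,q_2)\big)-\big(b(p_2,q_1)-b(p_2,q_2)\big).
\end{equation}

We now estimate the right-hand side with the metric $g$. For $p\in Q$, the $g$-line from $p$ to $q_i$ enters $\core$ at a point of $Z$. So $b(p,q_i)=\min_Z(B_p+B_{q_i})$ by \eqref{eq:BB}, and \eqref{eq:cross} implies
\begin{equation}\label{eq:osc}
\kappa\leq\max_Z(B_{q_1}-B_{q_2})-\min_Z(B_{q_1}-B_{q_2}).
\end{equation}
Let $z$ lie on a $g$-segment joining two points of $Z$; such points form a bounded subset of $\core$. Let $y_i$ be the point where the $g$-geodesic from $z$ to $q_i$ leaves $\core$. The distances $d(z,z_i')$ and $d(y_i,y_i')$ are bounded independently of $x,p_1,p_2,z$. Thus \eqref{eq:dd} and \eqref{eq:between} give
\[
d(z,x)+d(x,y_i)\leq d(z,y_i)+C .
\]
By (V), both angles $\angle_z(x,y_i)$ tend to $0$ uniformly as $\bd(x,Q)\to\infty$. By \eqref{eq:grad}, so does $|\nabla(B_{q_1}-B_{q_2})(z)|$. Integrating along the segments contradicts \eqref{eq:osc}.
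\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Fix $x\in\core$. Let $S$ and $S'$ be the unit spheres of $g$ and $g'$ at $x$. We claim that $\mathcal O'\cap S'$ is dense in $S'$.

Put $F(p)=v'(x,p)$ for $p\in\partial\tM$. For $y\in\tM$, let $F(y)\in T_x\tM$ be the average of $F(p)$ with respect to the measure
\[
\big(2\bd(y,\partial\tM)-\bd(y,p)\big)_+\,d\Vol_h(p).
\]
This defines a continuous map $F\colon\hM\to T_x\tM$. The measure is supported where $\bd(y,p)\leq R$, with $R=2\sup\bd(\cdot,\partial\tM)<\infty$. We move $y$ into a fixed compact set by a deck transformation and apply Lemma~\ref{lem:angle}. This gives
\begin{equation}\label{eq:F}
\sup\big\{|F(y)-F(p)|_{g'}:p\in\partial\tM,\ \bd(y,p)\leq R\big\}\to0\quad\text{as }\bd(x,y)\to\infty.
\end{equation}

For $u\in S$, let $\tau(u)\in(0,\infty]$ be the $\bg$-length of the forward $g$-geodesic of $u$. Let $E_T(u)\in\hM$ be its point at $\bg$-arclength $\min(T,\tau(u))$. The map $E_T$ is continuous, because the rescaled geodesic flow is transverse to the boundary. If $\tau(u)>T$, the geodesic is minimizing and stays in $\core$ for a $\bg$-length at least $T-1/2$. Hence $\bd(x,E_T(u))\to\infty$ as $T\to\infty$, uniformly over such $u$. For each $u\in S$ we thus have one of two cases:
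\begin{enumerate}
\item $\tau(u)\leq T$, and $F(E_T(u))=v'(x,p)$, where $u=v(x,p)$;
\item $\tau(u)>T$, and by \eqref{eq:F} there is $p\in\partial\tM$ with $F(E_T(u))=v'(x,p)+o(1)$ and $\bd(x,p)\to\infty$, uniformly as $T\to\infty$.
\end{enumerate}
For large $T$, the map
\[
\Phi_T=\frac{F\circ E_T}{|F\circ E_T|_{g'}}\colon S\to S'
\]
is therefore well defined and continuous. Its image lies within $o(1)$ of $\mathcal O'\cap S'$.

Fix $p_0\in\partial\tM$. The map $v'(x,\cdot)$ is a homeomorphism onto an open subset of $S'$, so $v'(x,p)$ stays away from $v'(x,p_0)$ when $p$ is far from $p_0$. For large $T$, the value $v'(x,p_0)$ is thus not taken in case (2). Its only preimage under $\Phi_T$ is $v(x,p_0)$. Near this point $\Phi_T$ is the local homeomorphism $v(x,p)\mapsto v'(x,p)$. Hence $\Phi_T$ has degree $\pm1$ and is onto. Letting $T\to\infty$ proves the claim.

By the claim and Lemma~\ref{lem:issuing}, every $g'$-geodesic which meets $\core$ is a limit of lines, and so is a line. The other $g'$-geodesics issue from the boundary and are lines as well. Thus $g'$ has no conjugate points. The last assertion of the theorem follows from Theorem~\ref{thm:main}(a).
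\end{proof}

\subsection{Checking the hypotheses}\label{sec:UV}
The next proposition completes the proof of Theorem~\ref{thm:main}(b).

\begin{prop}
An AH metric which has no focal points, or is of Anosov type, satisfies \textup{(U)} and \textup{(V)}.
\end{prop}

\begin{proof}
\emph{No focal points.} In this case two geodesics of $\tM$ at bounded distance from each other bound a flat strip \cite{OS76}. If they have the same ends on $\partial\tM$, their distance tends to $0$ there. The strip then has width zero, which is (U).

The function $d(\cdot,y)$ is convex. Let $\gamma$ be the geodesic from $z$ to $x$. The convex function $d(\gamma(t),y)+t$ has initial slope $1-\cos\angle_z(x,y)$, and it increases by at most $C$ on $[0,d(z,x)]$. So $1-\cos\angle_z(x,y)\leq C/T$, which gives (V).

\emph{Anosov type, condition \textup{(U)}.} Let $\gamma$ be a geodesic from $p$ to $q$, with covector $\eta$ at $p$. Consider the map sending a covector at $q$ to the other end of its geodesic. Suppose that its differential has a kernel at the covector of $\gamma$. By \eqref{eq:graph}, the corresponding variation of $y(s)$ is $O(s^2)$ at both ends, and it is nonzero near $q$. Its normal component is a nonzero Jacobi field of norm $O(s)$ at both ends, which is excluded.

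By the inverse function theorem, there are geodesics from $p+w$ to $q$ with covectors $\eta_w\to\eta$, and they are lines. So \eqref{eq:covector} holds with $g'=g$. It shows that every line from $p$ to $q$ has covector $\eta$, which is (U).

\emph{Anosov type, condition \textup{(V)}.} We follow Eberlein's compactness argument \cite{Ebe73}. We may assume that $\eps\leq\eps_0$. Consider normal Jacobi fields $J$ with $J(0)=0$ along geodesics $[0,s]\to M_\eps$. We first show that, for some constant $A$,
\begin{equation}\label{eq:jacobi}
|J(t)|\leq A|J(s)|,\qquad0\leq t\leq s.
\end{equation}
Otherwise there are fields $J_k$ with $\max_{[0,s_k]}|J_k|=|J_k(t_k)|=1$ and $|J_k(s_k)|\to0$. The curvature is bounded, so $s_k$ is bounded below and $|\dot J_k|$ is bounded. Recentering at $t_k$, we obtain in the limit a nonzero bounded normal Jacobi field along a geodesic of $M_\eps$. It is defined on an interval, and it vanishes at each finite end.

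Two finite ends would give conjugate points, and two infinite ends would contradict the hyperbolicity of $K$. Exactly one finite end is excluded by \cite[Proposition~2.9]{Ebe73}: on a complete manifold without conjugate points and with curvature bounded below, a nonzero normal Jacobi field with $J(0)=0$ satisfies $|J(t)|\to\infty$. This proves \eqref{eq:jacobi}.

Next, there is $T_0$ such that $|J(t+T_0)|\geq2|J(t)|$ whenever $0\leq t\leq s-T_0$. Otherwise \eqref{eq:jacobi} gives fields with $A^{-1}\leq|J|\leq2A$ on arbitrarily long intervals. Their limit is a nonzero bounded normal Jacobi field over $K$, which is again impossible. It follows that $|J(s)|\geq C_1^{-1}e^{\lambda s}|\dot J(0)|$ for $s\geq1$, with constants $C_1,\lambda>0$.

Thus the map sending a point of $\{\rho\geq\eps\}$ to its direction from $z$ has differential of norm at most $C_1e^{-\lambda d(z,\cdot)}$ where $d(z,\cdot)\geq1$. Let $x,y,z$ be as in (V). The segment from $x$ to $y$ lies in $\{\rho\geq\eps\}$, and its point at distance $s$ from $x$ is at distance at least $T+s-C$ from $z$. For $T\geq C+1$, integration gives $\angle_z(x,y)\leq C_1\lambda^{-1}e^{-\lambda(T-C)}$.
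\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

\subsection{Radial metrics with prescribed scattering}
We use the classical Herglotz--Wiechert formula; see \cite[Chapter~2]{PSU23}. Given $\psi\in C_c^\infty((0,\infty))$, set $\Theta(J)=2\operatorname{arccot}J+\psi(J)$ for $J\geq0$. For $f>0$ define
\begin{equation}\label{eq:t}
t(f)=\frac1\pi\int_0^\infty\Theta(f\cosh s)\,ds=\operatorname{arcsinh}\frac1f+\frac1\pi\int_0^\infty\frac{\psi(\sqrt{f^2+z^2})}{\sqrt{f^2+z^2}}\,dz .
\end{equation}
The last term, which we call $\beta(f)$, is smooth, even and compactly supported on $\R$. Assume that
\begin{equation}\label{eq:herglotz}
0<\Theta<\pi\quad\text{and}\quad t'<0\qquad\text{on }(0,\infty).
\end{equation}
Then $e^{-t(f)}=fe^{-\beta(f)}/(1+\sqrt{1+f^2})$ extends to an odd diffeomorphism from $\R$ to $(-1,1)$. On the open unit ball of $\R^{n+1}$, define $f(x)$ by $|x|=e^{-t(f)}$. The function $f/|x|$ is smooth and positive, so
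\[
g_\Theta=f^2|x|^{-2}|dx|^2=f^2(dt^2+g_{\mathbb S^n})
\]
is a smooth metric. Near the boundary $f=2|x|/(1-|x|^2)$, so $g_\Theta$ is the Poincar\'e metric there, and we take $\rho=1/f$. All the metrics $g_\Theta$ are conformal to each other.

Each geodesic lies in a plane through the origin and has a Clairaut constant $J\geq0$. Along it, $f$ decreases from $\infty$ to $J$ and then increases to $\infty$. In particular $g_\Theta$ is non-trapping. By \eqref{eq:t},
\[
t'(f)=\frac1{\pi f}\int_f^\infty\frac{u\,\Theta'(u)}{\sqrt{u^2-f^2}}\,du .
\]
So the angle swept by a geodesic with $J>0$ is
\[
2\int_J^\infty\frac{J|t'(f)|\,df}{\sqrt{f^2-J^2}}=-\frac{2J}\pi\int_J^\infty u\,\Theta'(u)\int_J^u\frac{df}{f\sqrt{(f^2-J^2)(u^2-f^2)}}\,du=\Theta(J),
\]
since the inner integral equals $\pi/(2Ju)$. For the diameters it is $\Theta(0)=\pi$. In particular, distinct functions $\Theta$ give distinct metrics.

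The arclength element is $f^2|t'(f)|(f^2-J^2)^{-1/2}df$. The renormalized length is therefore $W(J)+J\Theta(J)$, where
\[
W(J)=\lim_{R\to\infty}\Big(2\int_J^R|t'(f)|\sqrt{f^2-J^2}\,df-2\log R\Big).
\]
The function $W$ is continuous on $[0,\infty)$ and satisfies $W'=-\Theta$. For large $J$ it does not depend on $\psi$.

Let $p,q\in\mathbb S^n$ be at spherical distance $\vartheta\in(0,\pi]$. By \eqref{eq:herglotz}, the Clairaut constants of the geodesics joining them are the solutions of $\Theta(J)=\vartheta$. Their renormalized lengths are thus the critical values of $J\mapsto W(J)+J\vartheta$. This function has derivative $\vartheta-\pi\leq0$ at $0$ and tends to $+\infty$, so its minimum is a critical value. Hence
\begin{equation}\label{eq:legendre}
b_{g_\Theta}(p,q)=\min_{J\geq0}\big(W(J)+J\vartheta\big).
\end{equation}

\subsection{The example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
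Choose $\psi$ so that $\Theta$ is nonincreasing on $[0,\infty)$ and constant on $[1,2]$. Then \eqref{eq:herglotz} holds, and we set $g=g_\Theta$. The function $W$ is convex, so every critical point of $W(J)+J\vartheta$ is a minimum. By \eqref{eq:legendre} and Lemma~\ref{lem:lines}, every geodesic of $g$ is a line. Thus $g$ has no conjugate points.

Let $\chi\in C_c^\infty((1,2))$ be nonnegative, not identically zero, and small in $C^2$. Replacing $\Theta$ by $\Theta-\chi'$ changes $t'$ by $O(\|\chi\|_{C^2})$, and only on $(0,2]$, where $t'$ is bounded above by a negative constant. So \eqref{eq:herglotz} still holds. We have $g_{\Theta-\chi'}=c^2g$, with $c=1$ near the boundary and $c\not\equiv1$. Distinct functions $\chi$ give distinct functions $c$.

For the new metric, $W$ is replaced by $W+\chi$. The convex function $W(J)+J\vartheta$ is affine on $[1,2]$, so it attains its minimum at some point outside $(1,2)$. Adding $\chi$ therefore does not change this minimum, and \eqref{eq:legendre} gives $b_{c^2g}=b_g$.
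\end{proof}

By Theorem~\ref{thm:main}(a), these metrics $c^2g$ have conjugate points, so none of them is isometric to $g$.

\end{document}
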